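\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\pt}{/\!/}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Makeenko--Migdal equations by a change of variables]{A Change of Variables Proof of the Makeenko--Migdal Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Makeenko--Migdal equations compute an alternating sum of four area derivatives of a planar Yang--Mills expectation. L\'evy (2011) proved them for every compact Lie group, Driver, Hall and Kemp (2017) found short proofs by integration by parts, and Driver (2017) gave a functional integral proof. We give a simpler proof of the full statement. Insert a group element into the weight of one of the four faces at a crossing. Translating one edge variable moves it to the next face. It follows that the alternating sum of the four resulting integrals is exactly the integral of a mixed second difference of the observable. The Makeenko--Migdal equation is the leading term of this identity as the group element tends to the identity. There are no derivative terms to cancel, and repeated or unbounded faces need no separate argument.
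\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.1}

Let $K$ be a compact Lie group with identity $I$. Fix an $\Ad_K$-invariant inner product on its Lie algebra $\mathfrak{k}$, and an orthonormal basis $\beta$ of $\mathfrak{k}$. Yang--Mills theory on $\mathbb{R}^2$ attaches a random element of $K$, the parallel translation, to each edge of a planar graph. The expectation of a gauge invariant function $U$ of these elements depends smoothly on the areas of the faces. Suppose that four edges $\sigma_1,\dots,\sigma_4$ form a crossing, and that $U$ sees them only through the two strands which cross there. The \textbf{Makeenko--Migdal equation} then reads
\begin{equation}\label{e.1.1}
\left(\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}\right)\E[U]=-\E\left[\nabla^{\sigma_1}\cdot\nabla^{\sigma_2}U\right],
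\end{equation}
where $t_1,\dots,t_4$ are the areas of the faces around the crossing. Precise definitions are in Section \ref{sec.2}.

The equation goes back to a formal computation of Makeenko and Migdal \cite{MM} for Wilson loops, and its formulation with area derivatives is due to Kazakov and Kostov \cite{KK}. The general form (\ref{e.1.1}) and the first rigorous proof are due to L\'evy \cite[Proposition 6.22]{Levy2017}. Dahlqvist \cite{Dahl} gave a second proof for Wilson loops. Driver, Hall and Kemp \cite{DHK} gave three short local proofs of (\ref{e.1.1}), two of which were carried over to compact surfaces in \cite{DGHK}. Driver \cite[Theorem 2.21]{Driver2017} then derived (\ref{e.1.1}) from an integration by parts for white noise and a stochastic expansion of small loops. For Wilson loops in classical groups there are further proofs, by sums over surfaces \cite{PPSY}, by a limit from the lattice \cite{SSZ}, and, for $U(N)$, by a combinatorial formula for Wilson loop expectations \cite[Section 8.3]{Levy2026}.

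The simplest earlier proofs of (\ref{e.1.1}) known to us, and the closest to this paper, are the two edge variable proofs in \cite{DHK}. They start, as we do, from Driver's heat kernel formula \cite{Driver89}. They move derivatives between $U$ and a product of four heat kernels by integration by parts, and verify that the unwanted terms cancel. This is done when the four faces are distinct, and the general case is reduced to that one in \cite[Section 4]{DHK}.

Our proof forms the alternating sum \emph{before} taking any derivative. Let $Z_i(k)$ be the integral of $U$ after $k\in K$ has been inserted into the weight of the $i$th face. A change of variables shows that $Z_1(k)-Z_2(k)+Z_3(k)-Z_4(k)$ is minus the integral of
\[
U(a_1k,a_2k)-U(a_1k,a_2)-U(a_1,a_2k)+U(a_1,a_2)
\]
against a single weight, where $a_1,a_2$ are the variables of $\sigma_1,\sigma_2$ and the other variables are suppressed. This difference vanishes to second order at $k=I$. Its leading term gives the right side of (\ref{e.1.1}), and the weight never has to be differentiated to find it. The heat equation gives the left side.

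The tools are old. Translating an edge variable is the usual source of lattice Schwinger--Dyson equations, and is the finite form of integration by parts. A group element inserted in a face and displaced by a change of variables is a disorder variable in the spirit of Kadanoff and Ceva \cite{KC} and 't~Hooft \cite{tHooft}. Passing a derivative from face to face underlies L\'evy's area derivative formula \cite[Corollary 6.5]{Levy2017}, and working only with the four edges at the crossing is the idea of \cite{DHK}. What we have not found in the literature is the exact identity of Theorem \ref{thm.exact} and its use to prove (\ref{e.1.1}).

\subsection{Guide to the reader}
The statements are collected in Section \ref{sec.2}.
\begin{enumerate}
\item Theorem \ref{thm.driver} is the heat kernel formula of \cite{Driver89}. It is the only result on Yang--Mills theory that we quote. It gives the area derivatives their meaning, and it is the starting point of \cite{Levy2017} and \cite{DHK} as well.
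\item Theorem \ref{thm.MM} is the Makeenko--Migdal equation, in the generality of \cite[Theorem 2.21]{Driver2017}.
\item Theorem \ref{thm.exact} is the exact identity.
\end{enumerate}
The proof consists of Section \ref{sec.2.3}, which deduces Theorem \ref{thm.MM} from Theorem \ref{thm.exact}, and Section \ref{sec.3}, which proves Theorem \ref{thm.exact}. The white noise identities \cite[Theorems 2.23 and 2.27]{Driver2017}, through which Driver reaches (\ref{e.1.1}), are neither used nor reproved. Section \ref{sec.4} records some extensions and is not needed for the main theorem. Appendix \ref{sec.A} explains the routine reduction to connected groups and graphs.

\section{Formulation and statement of the theorems}\label{sec.2}

\subsection{The framework}\label{sec.2.1}

\begin{notation}[Graphs]
A path in $\mathbb{R}^2$ is \textbf{tame} if it is made of finitely many vertical segments and graphs of continuous functions $y(x)$, each run in either direction. A \textbf{tame graph} $\G$ is a finite set of directed tame paths, its edges, which are simple or simple closed and meet only at endpoints. Its \textbf{faces} are the components of its complement. We write $\lambda$ for normalized Haar measure on $K^{\G}$. For $\omega\in K^{\G}$ we put $\omega(\sigma^{-1})=\omega(\sigma)^{-1}$, and $\omega(\gamma)=\omega(\gamma_m)\cdots\omega(\gamma_1)$ if the walk $\gamma$ follows $\gamma_1,\dots,\gamma_m$ in that order.
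\end{notation}

\begin{definition}[Gauge invariance and edge derivatives]
Given a map $u$ from the vertices of $\G$ to $K$, let $\omega^u(\sigma)=u(y)^{-1}\omega(\sigma)u(x)$ for each edge $\sigma$ from $x$ to $y$. A function $U$ on $K^{\G}$ is \textbf{gauge invariant} if $U(\omega^u)=U(\omega)$ for all $u$ and $\omega$. For $\xi\in\mathfrak{k}$, let $\nabla^{\sigma}_{\xi}U$ be the derivative at $s=0$ of $U$ with $\omega(\sigma)$ replaced by $\omega(\sigma)e^{s\xi}$. Set
\[
\nabla^{\sigma}\cdot\nabla^{\tau}U:=\sum_{\xi\in\beta}\nabla^{\sigma}_{\xi}\nabla^{\tau}_{\xi}U .
\]
This does not depend on the choice of the orthonormal basis $\beta$.
\end{definition}

Let $f$ be a $\mathfrak{k}$-valued white noise on $\mathbb{R}^2$, and let $\pt^f(\G)\in K^{\G}$ be the stochastic parallel translation of \cite{Driver89,GKS} along the edges of $\G$. It equals $I$ along vertical segments. Along the graph of $y:[a,b]\to\mathbb{R}$ it is the value $g_b$ of the solution of the Stratonovich equation
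\[
dg_t=-(\circ\, dM_t)\,g_t,\qquad g_a=I,\qquad M_t=-\int_a^t\!\int_0^{y(x)}f(x,y')\,dy'\,dx,
\]
and it is multiplicative under concatenation. We use it only through Theorem \ref{thm.driver}.

From now on $K$ and $\G$ are connected, which costs no generality by Appendix \ref{sec.A}. Let $\Delta\psi(g)=\sum_{\xi\in\beta}\frac{d^2}{ds^2}\big|_0\psi(ge^{s\xi})$ be the Laplacian of $K$, and let $p_t$ be the heat kernel. It is smooth for $t>0$ and satisfies
\begin{equation}\label{e.heat}
\partial_tp_t=\tfrac12\Delta p_t,\qquad p_t(gh)=p_t(hg),\qquad p_t(g^{-1})=p_t(g).
\end{equation}

\begin{theorem}[{Driver \cite[Theorem 6.4]{Driver89}}]\label{thm.driver}
If $U:K^{\G}\to\mathbb{C}$ is bounded, measurable and gauge invariant, then
\begin{equation}\label{e.driver}
\E\big[U(\pt^f(\G))\big]=\int U\rho\,d\lambda,\qquad
\rho(\omega):=\prod_{F\ \mathrm{bounded}}p_{|F|}\big(\omega(\partial F)\big),
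\end{equation}
where $|F|$ is the area of the face $F$ and $\partial F$ is the closed walk around it.
\end{theorem}

By (\ref{e.heat}), the starting point and the direction of $\partial F$ do not matter. Area derivatives of the expectation are the derivatives of the integral in (\ref{e.driver}) with respect to the parameters $|F|$.

\subsection{Statement of the theorems}\label{sec.2.2}

\begin{definition}[Crossings]
A vertex $v$ is a \textbf{simple crossing} if exactly four edges $\sigma_1,\dots,\sigma_4$ meet it, listed in cyclic order, each starting at $v$ and ending elsewhere. Indices are taken mod $4$. The $i$th \textbf{corner} is the sector at $v$ between $\sigma_i$ and $\sigma_{i+1}$. Let $F_i$ be the face containing it and let $t_i=|F_i|$; see Figure \ref{fig.1}. The $F_i$ need not be distinct, and $\partial/\partial t_i$ means $0$ if $F_i$ is unbounded.

Write $a_i=\omega(\sigma_i)$, and write $b$ for the remaining edge variables. A function $U$ has \textbf{extended gauge invariance at} $v$ if it is a function of $a_1a_3^{-1}$, $a_2a_4^{-1}$ and $b$.
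\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\draw[->,thick] (0,0)--(1.2,0) node[right]{$\sigma_1$};
\draw[->,thick] (0,0)--(0,1.2) node[above]{$\sigma_2$};
\draw[->,thick] (0,0)--(-1.2,0) node[left]{$\sigma_3$};
\draw[->,thick] (0,0)--(0,-1.2) node[below]{$\sigma_4$};
\fill (0,0) circle (1.3pt);
\node at (0.17,0.17){$v$};
\node at (0.7,0.7){$F_1$};
\node at (-0.7,0.7){$F_2$};
\node at (-0.7,-0.7){$F_3$};
\node at (0.7,-0.7){$F_4$};
\end{tikzpicture}
\caption{The edges and faces at a simple crossing.}\label{fig.1}
\end{figure}

\begin{theorem}[Extended Makeenko--Migdal equation, L\'evy \cite{Levy2017}]\label{thm.MM}
Let $v$ be a simple crossing of a tame graph $\G$. If $U\in C^2(K^{\G},\mathbb{C})$ is gauge invariant and has extended gauge invariance at $v$, then
\[
\E\big[(\nabla^{\sigma_1}\cdot\nabla^{\sigma_2}U)(\pt^f(\G))\big]
=-\left(\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}\right)\E\big[U(\pt^f(\G))\big].
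\]
\end{theorem}

To state the exact identity we look at how the $a_i$ enter $\rho$. Start each walk $\partial F$ away from $v$, and direct all of them so that they turn through the $i$th corner by arriving along $\sigma_i^{-1}$ and leaving along $\sigma_{i+1}$. Each $\omega(\partial F)$ is then a word in the variables $b$ and the \textbf{corner variables}
\[
c_i:=a_{i+1}a_i^{-1},\qquad i=1,\dots,4 .
\]
The letter $c_i$ occurs exactly once in the word of $F_i$, and in no other word.

\begin{notation}[Inserting a flux]\label{not.flux}
For $k\in K$, let $\rho_i^k$ be the product in (\ref{e.driver}) with the letter $c_i=a_{i+1}a_i^{-1}$ replaced by $a_{i+1}ka_i^{-1}$. (If $F_i$ is unbounded, then $\rho_i^k=\rho$.) We call $k$ a \textbf{flux} in the $i$th corner, and set
\[
Z_i(k):=\int U\rho_i^k\,d\lambda .
\]
Let $T_i^k:K^{\G}\to K^{\G}$ replace $a_i$ by $a_ik$ and fix all other variables. Finally, let
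\[
\square_kU:=U\circ T_1^kT_2^k-U\circ T_1^k-U\circ T_2^k+U .
\]
\end{notation}

\begin{theorem}[Exact identity]\label{thm.exact}
If $U$ is continuous and has extended gauge invariance at $v$, then for every $k\in K$,
\begin{equation}\label{e.exact}
Z_1(k)-Z_2(k)+Z_3(k)-Z_4(k)=-\int(\square_kU)\,\rho_4^k\,d\lambda .
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm.MM}}\label{sec.2.3}

\begin{proof}[Proof of Theorem \ref{thm.MM}]
We put $k=e^{s\xi}$ in (\ref{e.exact}), compare the coefficients of $s^2$ at $s=0$, and sum over $\xi\in\beta$.

\emph{The left side.} Each $Z_i$ is smooth, because $\rho_i^k$ is smooth in $(k,\omega)$. The sum over $\xi$ of the coefficients of $s^2$ in $Z_i(e^{s\xi})$ is $\frac12\Delta Z_i(I)$. If $F_i$ is bounded, $k$ appears in $\rho_i^k$ only once, in a factor $p_{t_i}(gkh)=p_{t_i}(hgk)$ with $g,h$ independent of $k$. The heat equation therefore gives
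\begin{equation}\label{e.area}
\tfrac12\Delta Z_i(I)=\frac{\partial}{\partial t_i}\int U\rho\,d\lambda .
\end{equation}
If $F_i$ is unbounded, both sides of (\ref{e.area}) are zero.

\emph{The right side.} Since $U$ is $C^2$ and $K^{\G}$ is compact, as $s\to0$ we have
\[
\square_{e^{s\xi}}U=s^2\,\nabla_\xi^{\sigma_1}\nabla_\xi^{\sigma_2}U+o(s^2)
\qquad\text{and}\qquad\rho_4^{e^{s\xi}}=\rho+o(1),
\]
uniformly on $K^{\G}$. So the right side of (\ref{e.exact}) is $-s^2\int(\nabla_\xi^{\sigma_1}\nabla_\xi^{\sigma_2}U)\rho\,d\lambda+o(s^2)$. Together with (\ref{e.area}) this gives
\begin{equation}\label{e.MM}
\left(\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}\right)\int U\rho\,d\lambda
=-\int(\nabla^{\sigma_1}\cdot\nabla^{\sigma_2}U)\,\rho\,d\lambda .
\end{equation}

Both integrals in (\ref{e.MM}) are the expectations in the theorem, by Theorem \ref{thm.driver}, because $\nabla^{\sigma_1}\cdot\nabla^{\sigma_2}U$ is gauge invariant along with $U$. Indeed, $\sigma_1$ and $\sigma_2$ both start at $v$, so $(\nabla_\xi^{\sigma_1}\nabla_\xi^{\sigma_2}U)(\omega^u)=(\nabla_{\eta}^{\sigma_1}\nabla_{\eta}^{\sigma_2}U)(\omega)$ with $\eta=\Ad_{u(v)}\xi$, and $\Ad_{u(v)}\beta$ is again an orthonormal basis.
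\end{proof}

\section{Moving a flux around the crossing}\label{sec.3}

Fix $k\in K$ and write $T_i=T_i^k$. These maps commute and preserve $\lambda$.

\begin{lemma}[Crossing one edge]\label{lem.move}
For every continuous $V:K^{\G}\to\mathbb{C}$ and every $i$,
\begin{equation}\label{e.move}
\int V\rho_i^k\,d\lambda=\int(V\circ T_i)\,\rho_{i-1}^k\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The variable $a_i$ enters $\rho_i^k$ only at the corners $i$ and $i-1$. There the substitution $a_i\mapsto a_ik$ acts by
\[
a_{i+1}ka_i^{-1}\mapsto a_{i+1}a_i^{-1}\qquad\text{and}\qquad a_ia_{i-1}^{-1}\mapsto a_ika_{i-1}^{-1}.
\]
Thus $\rho_i^k\circ T_i=\rho_{i-1}^k$, and (\ref{e.move}) is the invariance of $\lambda$ under $T_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
Use Lemma \ref{lem.move} to bring the flux to corner $0=4$ in each of the four integrals:
\begin{align*}
Z_1(k)&=\int(U\circ T_1)\,\rho_4^k\,d\lambda, &
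Z_2(k)&=\int(U\circ T_1T_2)\,\rho_4^k\,d\lambda,\\
Z_3(k)&=\int(U\circ T_1T_2T_3)\,\rho_4^k\,d\lambda, &
Z_4(k)&=\int U\rho_4^k\,d\lambda .
\end{align*}
Extended gauge invariance gives $U\circ T_1T_3=U$, and hence $U\circ T_1T_2T_3=U\circ T_2$. The alternating sum of the four integrals is now (\ref{e.exact}).
\end{proof}

This completes the proof of Theorem \ref{thm.MM}.

\begin{remark}
The order of the two operations is what shortens the argument. Differentiating (\ref{e.move}) twice in $k$ produces terms with one derivative on $V$ and one on a heat kernel, and such terms must then be shown to cancel. In (\ref{e.exact}) they do not arise, because $\square_kU$ is already of second order. Also, the flux is attached to a corner rather than to a face, so it does not matter whether two corners lie in the same face.
\end{remark}

\section{Extensions}\label{sec.4}

\subsection{Vertices of any degree}
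L\'evy's result \cite[Proposition 6.22]{Levy2017} also covers vertices of other degrees, and so does the present argument. Let $v$ have $n\geq2$ edges $\sigma_1,\dots,\sigma_n$ in cyclic order, each starting at $v$ and ending elsewhere. Define $t_i$, $\rho_i^k$, $Z_i$ and $T_i^k$ as before, with indices mod $n$.

\begin{proposition}
Let $J\subset\{1,\dots,n\}$, and let $U\in C^2(K^{\G},\mathbb{C})$ be invariant under $\prod_{i\in J}T_i^k$ for all $k\in K$. Then
\[
\sum_{i\in J}\left(\frac{\partial}{\partial t_i}-\frac{\partial}{\partial t_{i-1}}\right)\int U\rho\,d\lambda
=\sum_{i\in J}\ \sum_{\substack{1\leq j<i\\ j\notin J}}\int(\nabla^{\sigma_j}\cdot\nabla^{\sigma_i}U)\,\rho\,d\lambda .
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem.move} and (\ref{e.area}) hold with the same proofs. With $k=e^{s\xi}$, the lemma gives
\[
\sum_{i\in J}\big(Z_i(k)-Z_{i-1}(k)\big)=\int\sum_{i\in J}\big(U\circ T_1\cdots T_i-U\circ T_1\cdots T_{i-1}\big)\,\rho_n^k\,d\lambda .
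\]
Put $D_i=\nabla_\xi^{\sigma_i}$ and $D=\sum_{i\in J}D_i$, so that $DU=0$. The $D_i$ commute, and by Taylor's formula the sum under the integral is
\[
sDU+\frac{s^2}{2}D^2U+s^2\sum_{i\in J}\ \sum_{j<i,\ j\notin J}D_jD_iU+o(s^2),
\]
uniformly on $K^{\G}$. The first two terms vanish. Compare coefficients of $s^2$ and sum over $\xi\in\beta$ as in Section \ref{sec.2.3}.
\end{proof}

\subsection{Compact surfaces}
Let $v$ be an interior crossing of a graph whose faces are discs in a compact surface. The unnormalized Yang--Mills measure is given by the product (\ref{e.driver}) over all faces, and any boundary conditions involve only $b$; see \cite[Section 2]{DGHK}. We used only the invariance of Haar measure in the $a_i$, so (\ref{e.MM}) holds for this measure. (On a nonorientable surface a word may contain $c_i^{-1}$ in place of $c_i$. This does not affect (\ref{e.area}), since $p_t(g^{-1})=p_t(g)$.) The case $U=1$ shows that the alternating sum of derivatives annihilates the partition function. Hence (\ref{e.MM}) also holds after normalization, which is the abstract Makeenko--Migdal equation of \cite{DGHK}.

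\subsection{Finite groups}
Section \ref{sec.3} uses neither the heat equation nor the smooth structure of $K$. Thus Theorem \ref{thm.exact} holds for any compact group, with any continuous class functions as face weights. For example, let $K$ be finite, and let $p_t$ be the density of a continuous time random walk whose jump rates $\nu(k)$ are invariant under conjugation and inversion. Then $\partial_tp_t(g)=\sum_k\nu(k)[p_t(gk)-p_t(g)]$, so (\ref{e.area}) is replaced by
\[
\frac{\partial}{\partial t_i}\int U\rho\,d\lambda=\sum_{k\in K}\nu(k)\big[Z_i(k)-Z_i(I)\big].
\]
The four numbers $Z_i(I)$ are equal, and (\ref{e.exact}) yields
\[
\left(\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}\right)\int U\rho\,d\lambda
=-\sum_{k\in K}\nu(k)\int(\square_kU)\,\rho_4^k\,d\lambda .
\]

\appendix

\section{Connected groups and graphs}\label{sec.A}

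Theorem \ref{thm.driver} was quoted for connected $K$ and $\G$, while \cite[Theorem 2.21]{Driver2017} assumes neither. The usual reduction is as follows.

Parallel translation takes values in the identity component $K_0$ of $K$. Restricting $U$ to $K_0^{\G}$ preserves the hypotheses and both sides of Theorem \ref{thm.MM}, so we may take $K=K_0$.

Suppose that $\G$ is disconnected. Let $C$ be the component of $v$, and let $C'$ be the union of the other components. Choose $q\in C'$, and choose $p\in C$ off the line through $q$ and $v$. This is possible because four edges meet at $v$. On the segment from $p$ to $q$, let $p'$ be the last point of $C$, and let $q'$ be the first point of $C'$ after $p'$. Make $p'$ and $q'$ vertices, subdividing edges if necessary, and add the segment from $p'$ to $q'$ as a new edge. It is tame and avoids $v$. It joins two components, so by Euler's formula it splits no face. The faces therefore keep their areas and their corners at $v$.

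Regard $U$ as a function on the new graph by ignoring the new edge, and by writing $\omega(\sigma)=\omega(\sigma'')\omega(\sigma')$ whenever $\sigma$ was cut into an initial piece $\sigma'$ and a final piece $\sigma''$. This preserves both invariance hypotheses and the random variable $U(\pt^f(\G))$, and hence its expectation as a function of the areas. It also preserves $\nabla^{\sigma_1}\cdot\nabla^{\sigma_2}U$, since multiplying $\omega(\sigma')$ on the right multiplies $\omega(\sigma)$ on the right. After finitely many such steps the graph is connected.

\end{document}
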